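# A Direct Proof of Exactness for the Hull Resolution

Claude

*Autonomous unpublished manuscript*

**Abstract:** *We give an elementary proof of the theorem of Bayer and Sturmfels that the hull complex of a monomial module supports a free resolution. The proof is one induction based on one short exact sequence. It uses no algebraic topology, and it treats finitely and infinitely generated modules alike.*

## Introduction

Let $k$ be a field and $S=k[x_1,\dots,x_n]$. By a *monomial module* we mean an $S$-submodule $M$ of $k[x_1^{\pm1},\dots,x_n^{\pm1}]$ with a minimal generating set, possibly infinite, of monomials $\mathbf x^{\mathbf a}$. This is the setting of Bayer and Sturmfels [BS]. For a real number $t>1$ write $t^{\mathbf a}=(t^{a_1},\dots,t^{a_n})$ and put
$$A\;=\;\{\,t^{\mathbf a}\mid \mathbf x^{\mathbf a}\in M\,\},\qquad P_t\;=\;\operatorname{conv}(A)\;\subset\;\mathbb R^n .$$
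For $t>(n+1)!$ the bounded faces of $P_t$ form the *hull complex* of $M$. The main theorem of [BS], Theorem 2.5 there, states that this complex supports a free resolution of $M$.

Section 1 sets up the complex of bounded faces. In Section 2 we prove the theorem for every $t>n$. We rotate a hyperplane about a face until it meets a new point of $A$, and we sort the faces below the hyperplane according to whether they contain that point. This gives a subcomplex and a quotient of the same kind as before, and induction finishes the proof. Apart from the basic facts on faces and incidence signs of a polytope, the argument needs only Dickson's lemma and the long exact homology sequence. Section 3 recovers the hull resolution of a lattice ideal.

The set $P_t$ is due to Bárány, Howe and Scarf [BHS]. We keep two observations from [BPS] and [BS]: exactness can be tested one degree at a time, and divisibility becomes a single linear inequality on $A$. From there the earlier proofs turn to topology. In [BS], and again in [DY], a projective transformation reduces the problem to the contractibility of the bounded complex of a polyhedron, which is quoted as known. Miller and Sturmfels [MS, §4.4] treat ideals and prove the required contractibility with a barycentric subdivision. These proofs then use cellular homology to return from spaces to chain complexes. Proposition 2.1 replaces all of these steps, and it does not even assume that a polytope is acyclic.

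Removing a highest vertex and passing to its link is a classical idea; see [Ch], [BB], [AB] and, in dual form, the line shellings of [BM]. A homotopy argument of this kind for simplicial polytopes appears in [KLLM, §15.3.1]. Our contribution is to state the induction for chain complexes relative to an arbitrary face. In that form it runs on the faces of $P_t$ themselves, with no auxiliary polyhedron, link or subdivision.

## 1  Bounded faces

We order $\mathbb Z^n$ coordinatewise by $\preceq$. The minimal generators $\mathbf x^{\mathbf a}$ with $\mathbf a\preceq\mathbf b$ give an antichain of vectors $\mathbf b-\mathbf a$ in $\mathbb N^n$, which is finite by Dickson's lemma. Hence $M$ has finitely many monomials of degree $\preceq\mathbf b$, and so
$$\text{every bounded subset of } A \text{ is finite.}\tag{1}$$

As in [BS], faces of $P_t$ are cut out by supporting hyperplanes. If an affine function $w$ is nonnegative on $A$, then the face it cuts out is the convex hull of
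$$F\;=\;\{\,p\in A\mid w(p)=0\,\}.$$
By (1), this face is bounded exactly when $F$ is finite. From now on a *face* is a finite set $F$ of this form, and we say that $w$ *supports* $F$. Its dimension is that of its affine span $\operatorname{aff}(F)$. The empty set is a face of dimension $-1$.

**Lemma 1.1** *Let $F$ be a face.*

*(a) There is a function $w$ supporting $F$ such that all affine functions sufficiently close to $w$ are positive on $A\setminus F$.*

*(b) If an affine function $u$ is nonnegative on $F$, then its zero set in $F$ is a face.*

**Proof.** We can support $F$ by a function $w(y)=c_0+c_1y_1+\dots+c_ny_n$ with $c_1,\dots,c_n>0$. For $F=\emptyset$ take all coefficients equal to $1$. If $t^{\mathbf a}\in F$, then any supporting function will do, because its value $c_it^{a_i}(t^m-1)$ at $t^{\mathbf a+m\mathbf e_i}\in A$ must be positive for large $m$.

On the positive orthant, every affine function near $w$ is at least $c_0-1+\frac12\sum_{i\ge1} c_iy_i$. By (1), this bound is positive at all but finitely many points of $A$. At the finitely many remaining points of $A\setminus F$ we use continuity. This proves (a). For small $\delta>0$ the function $w+\delta u$ then supports the set in (b). ∎

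By (b), the convex hulls of the faces form a polyhedral complex $X$. Fix any incidence function $\varepsilon$ on $X$. Thus $\varepsilon(F,F')=\pm1$ if $F'$ is a facet of $F$, all other values are zero, $\varepsilon(\{p\},\emptyset)=1$, and the map
$$\partial F\;=\;\sum_{F'}\varepsilon(F,F')\,F'$$
satisfies $\partial^2=0$.

The *degree* $\mathbf a_F$ of a nonempty face is the coordinatewise maximum of the vectors $\mathbf a$ with $t^{\mathbf a}\in F$. The complex $\mathbf F_X$ is the free $S$-module with a generator $e_F$ of degree $\mathbf a_F$ and homological degree $\dim F$ for each nonempty face, and with differential
$$e_F\;\longmapsto\;\sum_{F'\ne\emptyset}\varepsilon(F,F')\,\mathbf x^{\mathbf a_F-\mathbf a_{F'}}\,e_{F'} .$$
It maps to $M$ by sending the generator of a vertex $t^{\mathbf a}$ to $\mathbf x^{\mathbf a}$. For $t>(n+1)!$ this is the complex $\mathbf F_{\operatorname{hull}(M)}$ of [BS]. It is shown there that it does not depend on $t$ in that range. We shall not need this fact.

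## 2  The hull resolution

For an affine function $\ell$ let $N(\ell)=\{\,p\in A\mid \ell(p)<0\,\}$. For a subset $G\subset A$ let $C(G,\ell)$ be the $k$-vector space whose basis is the set of faces $F$ with
$$G\;\subseteq\;F\;\subseteq\;G\cup N(\ell).$$
Its differential is $\partial$, with the terms not containing $G$ omitted. In other words, it is the complex spanned by the faces inside $G\cup N(\ell)$, modulo the subcomplex spanned by those which do not contain $G$.

**Proposition 2.1** *Let $G$ be a face and $\ell$ an affine function vanishing on $G$. If $N(\ell)$ is finite and nonempty, then $C(G,\ell)$ is exact.*

**Proof.** We use induction on the size of $N=N(\ell)$. Choose a function $w$ supporting $G$ which is generic, in the sense that for $p,q\in N$,
$$\ell(p)\,w(q)=\ell(q)\,w(p)\quad\Longrightarrow\quad q\in\operatorname{aff}(G\cup\{p\}).\tag{2}$$
Such a $w$ exists. By Lemma 1.1(a), the functions supporting $G$ contain a nonempty open subset of the space of affine functions vanishing on $G$. Each pair with $q\notin\operatorname{aff}(G\cup\{p\})$ excludes only a hyperplane of that space, since some function in it vanishes at $p$ and not at $q$.

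Let $s>0$ be the smallest number for which $\ell'=\ell+sw$ vanishes at a point of $N$, and let $G'$ be the zero set of $\ell'$ in $A$. Then $\ell'\le0$ on $G\cup N$ and $\ell'>0$ on the rest of $A$. Hence
$$G\;\subsetneq\; G'\;\subseteq\; G\cup N\qquad\text{and}\qquad N(\ell')\;=\;N\setminus G'\;\subsetneq\;N .$$
By (2), we have $G'\subseteq\operatorname{aff}(G\cup\{p\})$ for each $p\in G'\setminus G$. So a face containing $G$ contains either none of $G'\setminus G$ or all of it. Sorting the basis of $C(G,\ell)$ accordingly, we obtain a short exact sequence of complexes
$$0\;\longrightarrow\;C(G,\ell')\;\longrightarrow\;C(G,\ell)\;\longrightarrow\;C(G',\ell')\;\longrightarrow\;0.\tag{3}$$

Suppose $N(\ell')$ is empty. Then $\ell'$ supports $G'$, which is therefore a face of dimension $\dim G+1$. By (3), the complex $C(G,\ell)$ has the basis $G',G$ with $\partial G'=\pm G$, so it is exact.

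Suppose $N(\ell')$ is nonempty. Then $C(G,\ell')$ is exact by induction. If $C(G',\ell')$ is nonzero, take a basis element $F$ and apply Lemma 1.1(b) with $u=-\ell'$. This shows that $G'$ is a face, so $C(G',\ell')$ is also exact by induction. Both outer terms of (3) are exact, and hence so is the middle one. ∎

The main theorem of [BS] follows from the case $G=\emptyset$.

**Theorem 2.2** *Let $M$ be a monomial module and $t>n$. Then $\mathbf F_X$ is a free resolution of $M$, and the vertices of $X$ correspond to the minimal generators of $M$. In particular, $\mathbf F_{\operatorname{hull}(M)}$ is a free resolution of $M$.*

**Proof.** We show that $\mathbf F_X\to M\to0$ is exact in each degree $\mathbf b\in\mathbb Z^n$. If $\mathbf x^{\mathbf b}\notin M$, then all its terms vanish in that degree. Let $\mathbf x^{\mathbf b}\in M$ and set
$$\ell(y)\;=\;t^{-b_1}y_1+\dots+t^{-b_n}y_n-t .$$
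The value $\ell(t^{\mathbf a})=\sum_i t^{a_i-b_i}-t$ is at most $n-t<0$ if $\mathbf a\preceq\mathbf b$. Otherwise some $a_i-b_i\ge1$, and the value is nonnegative. Therefore
$$N(\ell)\;=\;\{\,t^{\mathbf a}\in A\mid \mathbf a\preceq\mathbf b\,\},$$
which is finite and nonempty. The degree $\mathbf b$ part of $\mathbf F_X$ has one basis element $\mathbf x^{\mathbf b-\mathbf a_F}e_F$ for each nonempty face $F\subseteq N(\ell)$. Letting $\mathbf x^{\mathbf b}\in M$ stand for the empty face, we identify the degree $\mathbf b$ part of $\mathbf F_X\to M\to0$ with $C(\emptyset,\ell)$. This is exact by Proposition 2.1.

If $t^{\mathbf a}$ lies in a face, then a function supporting that face is negative at every $t^{\mathbf a-\mathbf e_i}$, because $c_i>0$ in the proof of Lemma 1.1. So $\mathbf x^{\mathbf a}$ is a minimal generator. Conversely, every minimal generator gives a vertex, since $\mathbf F_X\to M$ is onto. ∎

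The next example shows how the induction pairs off the faces.

**Example 2.3** Let $M=\langle x_1x_3,\,x_1x_4,\,x_2x_3,\,x_2x_4\rangle$ and $\mathbf b=(1,1,1,1)$. The complex $X$ is a square $Q$ with vertices $p_1,\dots,p_4$, where $p_4$ is opposite $p_1$. Points of $N(\ell)$ other than these four give zero quotients in (3). If the moving hyperplane meets the vertices in the order $p_4,p_3,p_2,p_1$, then the nonzero quotients have the bases
$$\{p_4,\;p_2p_4,\;p_3p_4,\;Q\},\qquad\{p_3,\;p_1p_3\},\qquad\{p_2,\;p_1p_2\},$$
and the pair $\{\emptyset,p_1\}$ remains. Rotating about $p_4$ until we meet $p_3$, say, splits the first quotient into the pairs $\{p_3p_4,Q\}$ and $\{p_4,p_2p_4\}$. ∎

**Remark 2.4** When $M$ is infinitely generated, a vertex of $P_t$ can lie on infinitely many edges [BS, Example 2.11]. A projective transformation does not change this, so results on polyhedra with finitely many faces apply only after a further reduction. The proof above needs no such reduction, because the induction counts only the points of $N(\ell)$.

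## 3  Lattice ideals

For completeness we derive the consequence for lattice ideals, using the quotient construction of [BS, §3]. Let $L\subset\mathbb Z^n$ be a lattice with $L\cap\mathbb N^n=\{\mathbf 0\}$. Let $M$ be generated by the monomials $\mathbf x^{\mathbf c}$ with $\mathbf c\in L$, and let
$$I_L\;=\;\langle\,\mathbf x^{\mathbf u}-\mathbf x^{\mathbf v}\mid \mathbf u,\mathbf v\in\mathbb N^n,\ \mathbf u-\mathbf v\in L\,\rangle\;\subset\;S.$$

Each $\mathbf c\in L$ acts on $\mathbb R^n$ by the linear map $y_i\mapsto t^{c_i}y_i$. This map preserves $A$ and adds $\mathbf c$ to the degree of each nonempty face, so $L$ acts freely on these faces. Orient one face of positive dimension in each orbit and transport the orientation by $L$. The resulting incidence function is $L$-invariant. Identifying the generators $e_F$ within each orbit now gives a $\mathbb Z^n/L$-graded complex $\mathbf F_X/L$ of free $S$-modules.

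**Corollary 3.1** *For $t>n$ the complex $\mathbf F_X/L$ is a free resolution of $S/I_L$.*

**Proof.** If $\mathbf u+\mathbf a_F\in\mathbf b+L$, then exactly one face $F'$ in the orbit of $F$ satisfies $\mathbf u+\mathbf a_{F'}=\mathbf b$. So the degree $\mathbf b+L$ part of $\mathbf F_X/L$ is isomorphic to the degree $\mathbf b$ part of $\mathbf F_X$. By Theorem 2.2 it has no higher homology. The vertices form a single orbit, so the term in homological degree zero is $S$. Again by Theorem 2.2, the image in $S_{\mathbf b+L}$ consists of the polynomials whose coefficients sum to zero. These form the degree $\mathbf b+L$ part of $I_L$. ∎
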